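# The statistical law of atomic friction force at the onset of slip

Claude

*Autonomous unpublished manuscript*

**Abstract**

Static friction is the sum of the forces carried by individual contact atoms. However, the distribution of these forces at the maximum static friction is known only from fits to simulations. In this work, it is derived at low temperature for two-dimensional commensurate crystal slabs under Langevin dynamics. The number of layers and the smooth finite-range potential are arbitrary, provided that the interface loses stability by uniform slip. The distribution is proved to approach a normal law, with an explicit error bound. Its standard deviation is proportional to $T^{1/2}$, and its mean lies below the athermal threshold by an amount proportional to $(T\Lambda)^{4/5}$, where $\Lambda$ depends logarithmically on contact length, loading rate and temperature. Both coefficients are given exactly by zero-temperature lattice statics, at any normal load.

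# 1 Introduction

The force needed to start sliding is the most familiar quantity in tribology. At the macroscopic scale it is described by one friction coefficient. At the atomic scale it is shared unevenly among many vibrating atoms, and a statistical description is needed.

Atomic simulations have supplied the first such descriptions. Mo et al. [1] related friction to the number of interacting atoms. Li et al. [2] displayed the distribution of atomic friction force for a tip on graphene. Wang et al. [3] simulated two copper slabs and fitted a normal distribution at the maximum static friction. In their reduced units of pressure and temperature, its mean and standard deviation are

$$f_m^*=(1.2P^*+0.40)(0.12-T^*),\qquad w^*=\sqrt{T^*}\,(0.66P^*+0.27).\tag{1}$$

To our knowledge, no derivation of such a law exists. Harmonic theory does not provide one, because at this state a phonon branch has softened and the crystal is about to leave its potential well.

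Thermal activation has also received much attention. Kurkijärvi [4] and Garg [5] treated escape under a ramped load, and Sang et al. [6] obtained a $T^{2/3}$ law for a single tip. Reguzzoni et al. [7] found that commensurate monolayers slip by nucleation. For a scalar continuum string, Petukhov and Pokrovskii [8] and Büttiker and Landauer [9] calculated the nucleation barrier, which vanishes as the $5/4$ power of the distance to threshold. Kolton and Jagla [10] examined the resulting scaling numerically. Formally combined with the ramp argument, this barrier suggests an exponent $4/5$ for the string. These treatments rest on rate theory and do not address atomic forces. Rigorous results on slowly driven noisy systems, such as those of Berglund and co-workers [11,12], concern finitely many variables or a scalar field on a fixed domain.

In this paper, the whole law is derived from the equations of motion of a multilayer anharmonic crystal with inertia. The lattice is first reduced to one scalar field with controlled errors. Then the maximum static friction and the mean, standard deviation and distribution of atomic friction force are determined. The results are collected in Eqs. (19)–(21).

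# 2 Model and Methods

The geometry is that of Ref. [3]. Two commensurate two-dimensional slabs are periodic in the lateral direction, and the lowest layer is fixed. They are divided into $N$ columns, each one lattice period wide. The vector $u_j\in\mathbb R^n$ collects the displacements of all mobile atoms in column $j$. The energy, including the work of a fixed normal pressure $P$, is

$$U=\sum_j V(u_j,\dots,u_{j+R}).$$

Here $V$ is any function of class $C^4$ near zero, so many-body potentials are admitted. Only a small neighbourhood of zero matters, and $V$ is extended beyond it with bounded derivatives. With temperature in energy units, the motion obeys

$$m\ddot u_j+\gamma\dot u_j=-\partial_jU+F(t)e+\sqrt{2\gamma T}\,\xi_j,\tag{2}$$

where $m,\gamma>0$ are fixed and the $\xi_j$ are independent white noises. The lateral force per column is $F$, and $e$ distributes it over the upper slab.

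Let $U_0(u)=V(u,\dots,u)$, and let $D(q)$, $|q|\le\pi$, be the Fourier symbol of the Hessian $D$ of $U$ at zero. We assume that $u=0$ is the athermal threshold and that stability is lost there by uniform slip:

- **(A1)** $\nabla U_0(0)=F_0e$.
- **(A2)** $D(q)$ is positive definite for $q\ne0$. The kernel of $D(0)$ is spanned by a unit vector $\psi$, and the lowest eigenvalue is $Kq^2+O(q^4)$ with $K>0$.
- **(A3)** $a=e\cdot\psi>0$ and $b=-\frac12\nabla^3U_0(0)[\psi,\psi,\psi]>0$.

These conditions describe a nondegenerate fold. By the implicit function theorem, the load $F_0-\delta$ has a stable uniform equilibrium $-\sqrt{a\delta/b}\,\psi+O(\delta)$. We start at rest in this equilibrium with $\delta=\delta_0$ and raise the load at rate $r$:

$$F(t)=F_0-\delta(t),\qquad \delta(t)=\delta_0-rt.$$

Put $A(t)=\max_j|u_j(t)|$. The onset of slip $\tau$ is the first time that $A$ reaches a small fixed distance $\eta$, and the maximum static friction per column is $F_m=F(\tau)$. The constant $\delta_0$ is small compared with $\eta^2$. The results will depend on neither.

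The atomic friction force $f_j$ is the lateral resisting force of the lower slab on the upper atoms of column $j$. It is the force on the contact atom when the share of inner layers is neglected, as in Ref. [3]. It is the same $C^2$ function of $u_{j-R},\dots,u_{j+R}$ for each $j$. Let $e'$ be the rigid lateral translation of the upper slab, so that $e'\cdot e=1$. Since forces within that slab cancel,

$$\sum_jf_j=\sum_je'\cdot\partial_jU.\tag{3}$$

We expand

$$f_j=F_0+\sum_l g_lu_{j+l}+O(A^2),\qquad g(q)=\sum_lg_le^{iql}.\tag{4}$$

For uniform displacements, Eq. (3) reads $f=e'\cdot\nabla U_0$. Hence $g(0)=e'^{\mathsf T}D(0)$ and

$$g(0)\psi=0.\tag{5}$$

This decoupling of the friction force from the soft mode is the reason why a normal law survives at the threshold.

We consider long contacts and slow loading. For a fixed $\nu>0$, let $T\to0$ with

$$N\ge\nu T^{-1/5},\quad r\le T^{6/5}/\nu,\quad \Lambda:=\ln\frac{NT^{7/5}}r\ge\nu\ln\frac1T,\quad T\Lambda\to0.\tag{6}$$

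Both $N$ and $1/r$ may be almost exponentially large in $1/T$. "With high probability" means with probability tending to one along every such sequence. A change of units only shifts $\Lambda$ by a constant and alters $\nu$. Constants $c,C$ do not depend on $T,N,r$.

To remove material constants from the derivation, displacement, time, energy and the forces $F,f_j$ are measured in units of $K/b$, $\gamma/K$, $K^3/b^2$ and $K^2/(ab)$, and $e,e'$ are replaced by $e/a,ae'$. Then $K=a=b=\gamma=1$. We define

$$c_0=\frac{24\sqrt2}5,\quad \varepsilon=\Big(\frac{T\Lambda}{c_0}\Big)^{1/5},\quad \theta=\frac T{\varepsilon^5}=\frac{c_0}\Lambda,\quad L=N\varepsilon,\quad \hat r=\frac r{\varepsilon^6}.$$

By Eq. (6),

$$\varepsilon,\theta,\hat r\to0,\qquad L\to\infty,\qquad \ln(L/\hat r)=(c_0+o(1))/\theta.\tag{7}$$

The lattice has no maximum principle, so we reduce it to a scalar equation that has one. The idea is that of stochastic amplitude equations [13], but the error must be controlled at every atom throughout the loading. Let $\Gamma_\beta(t,j)$ be the retarded Green function of $m\partial_t^2+\partial_t+D+\beta^2$ on the infinite lattice, and let

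$$H_\beta(t,y)=e^{-\beta^2t}(4\pi t)^{-1/2}e^{-y^2/4t}.$$

**Lemma 1.** *For small $\beta$ and $|y-j|\le R+1$, put $E(t,y')=\Gamma_\beta(t,j-\lfloor y'\rfloor)-H_\beta(t,y-y')\psi\psi^{\mathsf T}$. Then*

$$\int_0^\infty\!\!\int_{\mathbb R}(1+\beta^2t)\,|E|\,dy'dt\le C/\beta.$$

*If $N\beta\ge1$, the $N$-periodization of $E$ has norm at most $C$ in $L^2((0,\infty)\times(0,N))$.*

*Proof.* The symbol of $\Gamma_\beta$ is $k(t,D(q)+\beta^2)$, where $m\ddot k+\dot k+\lambda k=0$, $k(0)=0$ and $m\dot k(0)=1$. Eigenvalues bounded away from zero contribute $O(e^{-ct})$, also after two $q$-derivatives, by Cauchy's formula. For small $\lambda$,

$$k=\frac{e^{-p_-t}-e^{-p_+t}}{\sqrt{1-4m\lambda}},\qquad p_-=\lambda+O(\lambda^2),\quad p_+\ge\frac1{2m}.$$

The projector on the lowest branch is analytic near $q=0$ and equals $\psi\psi^{\mathsf T}+O(q)$. Let $X(q)$ be the symbol minus $e^{-(q^2+\beta^2)t}\psi\psi^{\mathsf T}$, the latter smoothly cut off outside a neighbourhood of zero. For $t\ge1$,

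$$|X|+t^{-1}|X''|\le Ce^{-\beta^2t/2}\big(t^{-1/2}e^{-q^2t/2}+e^{-ct}\big).$$

We invert the Fourier transform, both directly and after two integrations by parts. This gives

$$|E|\le\frac{Ce^{-\beta^2t/2}}{t+(y-y')^2},$$

since removing the cutoff and shifting $H_\beta$ by a bounded distance cause errors of the same form. The spatial integral is at most $Ct^{-1/2}e^{-\beta^2t/2}$. The squared spatial norm of the periodization is at most $C(t^{-3/2}+1/(Nt))e^{-\beta^2t}$. For $t\le1$ we have $|\Gamma_\beta|\le C/(1+j^2)$, and both kernels contribute $O(1)$. Integration over $t$ completes the proof. ∎

We represent $\xi_j$ as the integral over $[j,j+1]$ of a vector space-time white noise $\Xi$ on the circle of length $N$. With the noise switched on at $t=0$, define the Gaussian fields

$$Z=\sqrt{2T}\,\Gamma_\varepsilon*\xi,\qquad z=\sqrt{2T}\,H_\varepsilon*(\psi\cdot\Xi).$$

The variance of $z$ is at most $CT/\varepsilon$. Those of $Z_j-z\psi$ and $\dot Z_j$ are at most $CT$, by Lemma 1 and equipartition. Increments of these fields over a distance $\ell\le1$ in $(t,y)$ have variance at most $CT\ell^{1/2}$. The loading period $0\le t\le\delta_0/r$ is covered by $e^{C\Lambda}$ unit space-time squares. The Dudley and Borell–TIS inequalities [14] on each square and a union bound give, with high probability,

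$$|z|\le C_1\varepsilon^2,\qquad |Z_j(t)-z(t,y)\psi|+|\dot Z_j(t)|\le C_1\varepsilon^{5/2}\tag{8}$$

throughout this period, for all $|y-j|\le R+1$. The constant $C_1$ is independent of $\delta_0\le1$. From now on we assume Eq. (8) and $r\le\varepsilon^6$. For $t<0$ we set $u=u(0)$, $\delta=\delta_0$ and $Z=z=0$.

**Lemma 2.** *Fix $M$, and let $\beta\ge\varepsilon$ be small. Suppose that $A(t)\le M\beta^2+2\sqrt{\delta(t)}$ for all $t\le t_*$, where $t_*\le\delta_0/r$. Then there is a scalar field $\alpha(t,y)$ such that, whenever $t\le t_*$, $\delta(t)\le M\beta^4$ and $|y-j|\le R+1$,*

$$u_j-Z_j=\alpha\psi+O(\beta^3),\tag{9}$$

$$\alpha_t=\alpha_{yy}+(\alpha+z)^2+\varepsilon^2z-\delta+O(\beta^{9/2}).\tag{10}$$

*The constants depend only on the model, $M$ and $C_1$.*

*Proof.* Write $-\partial_jU+F_0e=-(Du)_j+Q_j(u)$. Eq. (2) gives

$$u-Z=\Gamma_\beta*J,\qquad J=\beta^2(u-Z)+\varepsilon^2Z+Q(u)-\delta e.$$

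For $t'\le t$ we have $\delta(t')\le M\beta^4+\beta^6(t-t')$, and thus $|J(t')|\le C\beta^4(1+\beta^2(t-t'))$. Define $\alpha=H_\beta*(\psi\cdot J)$, with $J$ constant on each column. Lemma 1 gives Eq. (9).

By Eq. (8), all displacements entering $Q_j$ then equal $(\alpha+z)\psi+O(\beta^{5/2})$. Hence (A3) gives $\psi\cdot Q_j=(\alpha+z)^2+O(\beta^{9/2})$. Substitution in $\alpha_t=\alpha_{yy}-\beta^2\alpha+\psi\cdot J$ yields Eq. (10). ∎

We shall twice apply this lemma to sequences with $\beta\to0$ and $\varepsilon/\beta\to0$. In the variables $\beta^2t$ and $x=\beta y$, the functions $\alpha/\beta^2$ are bounded and solve heat equations with bounded sources. If $\delta/\beta^4\to s$, parabolic regularity gives a subsequence converging locally uniformly to a classical solution of

$$\phi_t=\phi_{xx}+\phi^2-s.\tag{11}$$

Here $s$ is constant because $r/\beta^6\to0$. Moreover, $u/\beta^2\to\phi\psi$.

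# 3 Results and discussions

We begin with the early stage of loading, in which the interface remains stuck.

**Lemma 3.** *There is a constant $s_0\ge144$ such that, if $\delta_0$ is small enough,*

$$\max_j\big|u_j(t)+\sqrt{\delta(t)}\,\psi\big|<\tfrac12\sqrt{\delta(t)}$$

*up to the time $t_1$ at which $\delta=s_0\varepsilon^4$.*

*Proof.* The inequality holds for $t\le0$. If the claim were false, there would be a sequence of solutions whose first violations occur at $\delta=\beta^4$, with $\beta\to0$ and $\varepsilon/\beta\to0$. Apply Lemma 2 with $M=2$, centred at the violation. The limit solves Eq. (11) with $s=1$ for all $t\le0$, and it satisfies $|\phi+1|\le\frac12$ with equality at the origin.

Compare it with the uniform solutions that start from $-1\pm\frac12$ at a time tending to $-\infty$. Both converge to $-1$, so $\phi\equiv-1$. This is a contradiction. ∎

Next we show that a sufficiently large nucleus, although of vanishing amplitude, grows to the fixed size $\eta$. The argument adapts the rescaling method of Poláčik et al. [15]. Let $\sigma$ be the first time after $t_1$ at which $A=M\varepsilon^2$, or $\delta_0/r$ if that is earlier.

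**Lemma 4.** *There is a constant $S$ such that, for small $\eta$ and large $M$, $\delta(\sigma)\ge\varepsilon^4/2$ implies*

$$\sigma\le\tau\le\sigma+2S/(M\varepsilon^2).$$

*Proof.* We claim that once $A$ first reaches a level $\beta^2\in[M\varepsilon^2,\eta]$ after $t_1$, it reaches $2\beta^2$ within a time $S/\beta^2$, provided this interval ends before $\delta_0/r$.

Otherwise there are counterexamples with $\beta\to0$, $\varepsilon/\beta\to0$ and $S\to\infty$. Lemmas 2 and 3 give a bounded solution of $\phi_t=\phi_{xx}+\phi^2$ on the whole plane with $|\phi(0,0)|=1$. Comparison with negative uniform solutions started in the remote past shows that $\phi\ge0$. Fujita's theorem [16] states that $\phi_t=\phi_{xx}+\phi^p$, with $1<p<3$, has no nonzero nonnegative bounded solution on $\mathbb R$ for all $t\ge0$. This contradiction proves the claim.

The doubling times sum to at most $2S/(M\varepsilon^2)$. For $M\ge4S$ this does not exceed the remaining time $\delta(\sigma)/r$. Finally, $\sigma\le\tau$ follows from Lemma 3 and $2\sqrt{\delta_0}<\eta$. ∎

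It remains to locate $\sigma$. We take $\beta=\varepsilon$ in Lemma 2 and use the time $\varepsilon^2t$ and the position $x=\varepsilon y$. Between $t_1$ and $\sigma$, the field $\phi=(\alpha+z)/\varepsilon^2$ satisfies $u/\varepsilon^2=\phi\psi+o(1)$ and

$$\phi_t=\phi_{xx}+\phi^2-s(t)+o(1)+\sqrt{2\theta}\,\xi\tag{12}$$

on the circle of length $L$. Here $\xi$ is a scalar space-time white noise, $s=\delta/\varepsilon^4$ decreases at rate $\hat r$, and the errors are uniform.

By Eq. (8), a large negative constant is a subsolution of Eq. (10) for $\alpha/\varepsilon^2$. Therefore $\phi\ge-M_1$, with $M_1$ depending only on $s_0$ and $C_1$. We fix a large $M>\max(s_0,M_1+3,4S)$ and an arbitrary $\kappa\in(0,1/6)$.

For a constant $s_*$, put $v=\phi+\sqrt{s_*}$ and $W(v)=\sqrt{s_*}\,v^2-v^3/3$, so that $\phi^2-s_*=-W'(v)$. The known critical nucleus of the string [8,9] and its energy $\int(\frac12v_x^2+W)\,dx$ are

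$$v_b=3\sqrt{s_*}\,\mathrm{sech}^2\frac{\omega x}2,\quad\omega^2=2\sqrt{s_*},\qquad 2\int_0^{3\sqrt{s_*}}\!\sqrt{2W}\,dv=c_0s_*^{5/4}.\tag{13}$$

**Lemma 5.** *With high probability, $1-3\kappa\le s(\sigma)\le1+2\kappa$.*

*Proof that slip is not earlier.* Take $s_*=1+\kappa$. By Eq. (13) we can choose $0<v_1<v_2<3\sqrt{s_*}$ with

$$2\int_0^{v_1}\sqrt{2W}\,dv>c_0(1+\kappa).$$

Also $2\int_{-3}^0\sqrt{2W}\,dv\ge9\sqrt2>c_0(1+\kappa)$. Let $\tilde W$ be smooth, positive away from zero, equal to $W$ on $[-4,v_2]$, and equal to $v^2/2$ for large $|v|$. From $t_1$ onward, solve

$$\tilde v_t=\tilde v_{xx}-\tilde W'(\tilde v)+\sqrt{2\theta}\,\xi$$

with the same noise. The initial value is drawn independently from the Gibbs measure with weight $\exp[-\theta^{-1}\int(\frac12v_x^2+\tilde W)dx]$, which is invariant [17].

By the transfer operator formula [18], the one-point density of $\tilde v$ is $p_L(v,v)/\mathrm{Tr}\,e^{-L\mathcal H}$. Here $p_L$ is the kernel of $e^{-L\mathcal H}$ and $\mathcal H=-\frac\theta2\partial_v^2+\tilde W/\theta$. A Gaussian trial function shows that the lowest eigenvalue obeys $\lambda_0\le C$. For a fixed $L_0\le L$, the eigenfunction expansion bounds the density by

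$$e^{L\lambda_0}e^{-(L-L_0)\lambda_0}p_{L_0}(v,v)\le e^{CL_0}p_{L_0}(v,v).$$

The right side involves only the fixed length $L_0$. By the Feynman–Kac formula and the Schilder–Varadhan upper bound, its integral over $v\notin(-3,v_1)$ is at most $\exp[-(E_0-o(1))/\theta]$. Here $E_0$ is the least energy of a closed path of length $L_0$ that meets this set.

Such a path either stays in $|v|\ge\kappa'$, or travels from $|v|\le\kappa'$ to the set and back. In the first case its energy is at least $c\kappa'^2L_0$. In the second it is at least the smaller of $2\int_{\kappa'}^{v_1}\sqrt{2W}\,dv$ and $2\int_{-3}^{-\kappa'}\sqrt{2W}\,dv$. Taking $\kappa'$ small and then $L_0$ large, we get for small $\theta$

$$\Pr\{\tilde v(t,x)\notin(-3,v_1)\}\le e^{-c_0(1+\kappa)/\theta}.\tag{14}$$

The stationary field $\tilde v$ is the sum of a stationary Gaussian field and $H_1*(\tilde v-\tilde W'(\tilde v))$. The second term is uniformly Hölder continuous, since its source is bounded. The first has increments of variance at most $C\theta\ell^{1/2}$ on a square of side $\ell$. Thus, for a small fixed $\ell$, the probability that $\tilde v$ oscillates by more than $\min(1,v_2-v_1)$ on a square also obeys the bound (14).

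Only $CL/\hat r$ squares are needed. By Eq. (7), $-4<\tilde v<v_2$ on all of them with high probability, and then $\tilde v$ solves the equation with $W$ itself.

At $t_1$, Lemma 3 gives $v\le-\frac12\sqrt{s_0}+\sqrt{s_*}+o(1)<-4$. While $s\ge1+2\kappa$, Eq. (12) makes $v$ a subsolution of the same equation. The noise cancels in the difference, and the maximum principle gives $v\le\tilde v$. Hence $-M_1\le\phi\le3$, and $A$ cannot reach $M\varepsilon^2$ in this period.

*Proof that slip is not later.* Take $s_*=1-\kappa$. We first construct a deterministic force $h(t,x)$ such that the solution of

$$v_t=v_{xx}-W'(v)+h,\qquad v(0,\cdot)=0,$$

on the line reaches $\phi=M+2$ in finite time, at a cost $\frac14\iint h^2<c_0(1-\kappa)$.

The first integral $\frac12v_x^2-W$ shows that all bounded steady states lie in $[0,3\sqrt{s_*}]$. Those which vanish at infinity are zero and the translates of $v_b$. For small $\kappa'>0$, the function $(1-\kappa')v_b$ is a supersolution, so the unforced solution starting there decreases to zero. It converges in $L^2$ by domination, and in $H^2$ by parabolic smoothing. The function $(1+\kappa')v_b$ is a subsolution lying below no bounded steady state, so the solution starting there increases without bound.

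The required path has four parts:

1. Move linearly, in unit time, from zero to a late point of the decreasing solution. The cost is arbitrarily small.
2. Follow that solution backward to $(1-\kappa')v_b$. Here $h=2v_t$, and the cost equals the gain in energy.
3. Move linearly, in unit time, to $(1+\kappa')v_b$. The cost is $O(\kappa'^2)$.
4. Follow the increasing solution, at no cost, until $\phi$ reaches $M+2$.

The total is arbitrarily close to $c_0s_*^{5/4}<c_0(1-\kappa)$, as required.

Now consider a box $|x|\le X$ with initial and boundary values $\phi=-M_1$. The nonlinearity is truncated to $\min(\phi^2,(M+2)^2)$. After an unforced waiting time $S_0$, comparison with $v_t=v_{xx}-\omega^2v$ gives

$$0\ge v\ge-M_1\Big(e^{-\omega^2S_0}+\frac{\cosh\omega x}{\cosh\omega X}\Big).$$

We then apply $h$ inside the box. By the maximum principle, the solution differs from the path on the line by at most a constant times the same bracket. For large fixed $X$ and $S_0$ it therefore exceeds $\phi=M+\frac32$.

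We use the Freidlin–Wentzell lower bound for such equations [19,20]. When $h$ is replaced by $\sqrt{2\theta}\,\xi$, the solution stays within any fixed uniform distance of the forced one with probability at least $\exp[-(\frac14\iint h^2+o(1))/\theta]$. So the noisy box solution exceeds $M+1$ with probability at least $e^{-c_0(1-\kappa)/\theta}$.

As is usual in nucleation theory [21], we divide the period $1-3\kappa\le s\le1-2\kappa$ into at least $cL/\hat r$ disjoint space-time boxes of this size. Their solutions are independent. By Eq. (7), one of them exceeds $M+1$ with high probability.

If $\sigma$ came after this period, Eq. (12) and $\phi\ge-M_1$ would place $\phi$ above every box solution. This contradicts $|\phi|\le M+o(1)$. ∎

Since $\kappa$ is arbitrary and $r\varepsilon^{-2}=o(\varepsilon^4)$, Lemmas 4 and 5 give the maximum static friction:

$$F_0-F_m=(1+o(1))\,\varepsilon^4\quad\text{in probability}.\tag{15}$$

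We turn to the atomic friction force. By the *critical state* we mean all times $t\le\tau-\varepsilon^{-2}$ with $\delta(t)\le2\varepsilon^4$. They lie in $[t_1,\sigma]$. Only the final runaway is omitted, during which the load changes by $o(\varepsilon^4)$.

For the mean value, let $\bar f$ and $\bar x$ be the averages of $f_j$ and $e'\cdot u_j$ over the columns. Eqs. (2) and (3) give

$$\bar f=F-m\ddot{\bar x}-\dot{\bar x}+|e'|\sqrt{2T/N}\,\dot{\mathcal B},$$

where $\mathcal B$ is a standard Brownian motion. Take a window of duration $\Theta$ at the end of the critical state, with $\varepsilon^{-2}\ll\Theta\ll\varepsilon^4/r$. We average over it with a smooth, compactly supported weight of fixed shape.

After integration by parts, the terms in $\bar x$ are $O(\varepsilon^2/\Theta)$. A union bound on Brownian increments makes the noise term $O(\sqrt{T\Lambda/(N\Theta)})$ for all windows at once. Both are $o(\varepsilon^4)$, and so the mean atomic friction force is

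$$f_m=F_m+o(\varepsilon^4).\tag{16}$$

For the fluctuations, we substitute Eq. (9) into Eq. (4). The field $\alpha$, which contains all the nonlinear motion at leading order, drops out by Eq. (5). Throughout the critical state and for every atom,

$$f_j=F_m+G_j+O(\varepsilon^3),\qquad G_j=\sum_lg_lZ_{j+l}.\tag{17}$$

At each fixed time, $G_j$ is a translation-invariant Gaussian sequence. Since $2\int_0^\infty k(t,\lambda)^2dt=1/\lambda$, its spectral density for $t\ge t_1$ is

$$T\,g(q)\,(D(q)+\varepsilon^2)^{-1}g(q)^\dagger,$$

up to a transient that is exponentially small in $\varepsilon^2t_1\ge\delta_0/(2\varepsilon^4)$.

By Eq. (5), the component of $g(q)$ on the soft branch is $O(q)$, while the eigenvalue is at least $cq^2$. The density is therefore at most $CT$. Removing $\varepsilon^2$ changes it by at most $CT\varepsilon^2/(q^2+\varepsilon^2)$. Summing over the $N\ge1/\varepsilon$ wave numbers, we obtain

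$$\mathrm{Var}\,G_j=T(I+O(\varepsilon)),\qquad I=\frac1{2\pi}\int_{-\pi}^{\pi}g(q)D(q)^{-1}g(q)^\dagger\,dq<\infty.\tag{18}$$

A simulation measures the histogram of a single configuration, and the critical state occurs at a random time. We therefore need a bound that holds at all times at once. We use the Wasserstein distance $d_W$, which is the area between two cumulative distribution functions. If $I=0$, then $G=0$ and Eq. (17) suffices, so let $I>0$.

Let $\Phi_N$ be the empirical distribution function of the $G_j$, and $\Phi$ its expectation. The bounded spectral density implies that the correlation coefficients $\varrho_j$ satisfy $\sum\varrho_j\le C$ and $\sum\varrho_j^2\le C$. Expand an indicator function in Hermite polynomials, and use the first bound for degree one and the second for higher degrees. This gives $\mathrm{Var}\,\Phi_N\le C\Phi(1-\Phi)/N$, and integration gives $\mathbb E\,d_W(\Phi_N,\Phi)\le C\sqrt{T/N}$.

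The distance is an $N^{-1/2}$-Lipschitz function of the vector $G$, whose covariance has norm at most $CT$. Gaussian concentration [14] then yields

$$\Pr\{d_W(\Phi_N,\Phi)>C\sqrt{T/N}+y\}\le e^{-cNy^2/T}.$$

We take $y=C'\sqrt{T\Lambda/N}=O(\varepsilon^3)$ with $C'$ large, and sum over a time grid of mesh $\varepsilon$, which has at most $e^{C\Lambda}$ points. Between grid points, $G_j$ changes by $O(\varepsilon^{7/2})$ by Eq. (8). Hence $d_W(\Phi_N,\Phi)=O(\varepsilon^3)$ at all times in $[t_1,\delta_0/r]$. By Eq. (18), replacing $\Phi$ by the normal law of variance $IT$ costs only $O(\varepsilon\sqrt T)$.

Combining this with Eqs. (15)–(17) and restoring the units proves the main result.

**Theorem.** *Assume (A1)–(A3) and the regime (6), with $\eta$ and then $\delta_0$ fixed and sufficiently small. Define*

$$\Delta=\Big(\frac{T\Lambda}B\Big)^{4/5},\qquad B=\frac{24\sqrt2}5\,\frac{K^{1/2}a^{5/4}}{b^{3/4}},\qquad w^2=\frac T{2\pi}\int_{-\pi}^{\pi}gD^{-1}g^\dagger\,dq.\tag{19}$$

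*The maximum static friction and the mean atomic friction force satisfy, in probability,*

$$F_m=F_0-(1+o(1))\Delta,\qquad f_m=F_0-(1+o(1))\Delta.\tag{20}$$

*With high probability, at all times $t\le\tau-\Delta^{-1/2}$ with $F(t)\ge F_0-2\Delta$, the empirical distribution of $f_1(t),\dots,f_N(t)$ lies within Wasserstein distance $C(T\Lambda)^{3/5}$ of the normal law*

$$\rho(f)=\frac1{\sqrt{2\pi}\,w}\exp\Big[-\frac{(f-F_m)^2}{2w^2}\Big],\tag{21}$$

*which is read as a point mass if $w=0$.*

For $w>0$, the error relative to the width is $O(T^{1/10}\Lambda^{3/5})$. It vanishes when $\Lambda=o(T^{-1/6})$, and in particular when $N$ and $1/r$ are powers of $1/T$. The shift $\Delta$ is finer than this error, which is why the mean was determined separately.

The theorem confirms the normal shape and the factor $\sqrt T$ in Eq. (1), and replaces the fitted coefficients by $F_0(P)$, $B(P)$ and $I(P)$. It also shows that the linear decrease of the mean with temperature is not the low-temperature law in the regime (6), since $\Delta/T\to\infty$. The mean depends on contact length and loading rate through $\Lambda$, whereas the leading width depends on neither.

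The influence of normal pressure can be made explicit in an example, which also shows that the assumptions can be met. Consider one atomic layer, $u_j=(x_j,y_j)$, pressed by a force $P$ per atom against a corrugated exponential wall of the type used by Müser et al. [22]:

$$V=\frac K2|u_{j+1}-u_j|^2+Pl\exp\Big[-\frac{y_j-(\mu/k)\sin kx_j}l\Big]+Py_j.$$

Here $l$ is the decay length, $k$ is the wave number of the wall and $\mu$ is its largest slope. The prefactor $Pl$ only fixes the origin of height. With $\mathbf n=(\mu,-1)^{\mathsf T}$, differentiation gives

$$F_0=\mu P,\qquad D(q)=2K(1-\cos q)+\frac Pl\mathbf n\mathbf n^{\mathsf T},\qquad g=\frac{\mu P}l\mathbf n^{\mathsf T},$$

$$a=(1+\mu^2)^{-1/2},\qquad\psi=a(1,\mu)^{\mathsf T},\qquad b=\tfrac12\mu Pk^2a^3.$$

Thus (A1)–(A3) hold for every $P>0$. With $K_n=P(1+\mu^2)/l$, the theorem gives

$$f_m=\mu P-(1+o(1))\Big(\frac{T\Lambda}{c_0}\Big)^{4/5}\frac{(\mu Pk^2/2)^{3/5}}{[K(1+\mu^2)]^{2/5}},\qquad w=\mu\sqrt{\frac{PT}l}\Big(\frac{K_n}{K_n+4K}\Big)^{1/4}.\tag{22}$$

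Amontons' law holds at zero temperature, and its thermal correction grows as $P^{3/5}$. The width crosses over from $P^{3/4}$ to $P^{1/2}$, so its linear dependence on pressure in Eq. (1) is not universal.

In contrast, a purely lateral Frenkel–Kontorova chain has $g\equiv0$, and Eq. (4) bounds its width by $O((T\Lambda)^{4/5})$. The $\sqrt T$ term therefore comes from motions that this chain omits, such as vibration normal to the interface.

These results have definite limits. They are asymptotic, and they concern a one-dimensional interface under force control, with $\tau$ marking the first local slip. Ref. [3] used a driving spring and a Nosé–Hoover thermostat. We have not checked (A1)–(A3) numerically for its copper potential, and the small skewness and kurtosis reported there are not resolved by our error bound.

# 4 Conclusions

The distribution of atomic friction force at the maximum static friction has been derived for commensurate crystal slabs that lose stability by uniform slip. Force balance decouples the atomic friction force from the soft mode. As a result, its histogram remains normal even while the critical nucleus forms, with a variance equal to the temperature times a finite lattice integral. The mean is set by nucleation and lies below the athermal threshold by $(T\Lambda/B)^{4/5}$ to leading order. The law contains no fitted parameter and covers normal load, temperature, contact length and loading rate together.
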